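\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\CZ}{\mathcal{C}_{\mathbb{Z}}}
\newcommand{\YZ}{\mathcal{Y}_{\mathbb{Z}}}
\newcommand{\IZ}{\widehat{I}_{\mathbb{Z}}}
\newcommand{\tdxi}{\widetilde{D}_{\xi}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\IC}{IC}

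\title[Mesh relations and $q$-characters]{Mesh relations, Kostant's element and $q$-characters of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casbi and Li proved, using a computer in type $E$, that a certain specialization $\tdxi$ of $q$-characters annihilates all non-trivial standard modules in the Hernandez--Leclerc category of simply-laced type. We prove this uniformly for all untwisted quantum affine algebras, and we compute the specialization on every module: it is the value of the ordinary character at Kostant's element. We then show that this value is $0$, $1$ or $-1$ on every real simple module, in all untwisted types. On arbitrary simple modules it is unbounded. In simply-laced types we show that its sign is given by an explicit quadratic form, and that its absolute value is a composition multiplicity of a perverse sheaf.
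\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and let $U_q(\widehat{\g})$ be the associated untwisted quantum affine algebra, with $q$ generic. Frenkel and Reshetikhin \cite{FR} embedded the Grothendieck ring of its finite-dimensional representations in a ring of Laurent polynomials, by means of the $q$-character morphism $\chi_q$. Hernandez and Leclerc \cite{HL10} reduced the study of simple modules to a monoidal subcategory $\CZ$, and related it to cluster algebras. Kashiwara, Kim, Oh and Park \cite{KKOP20,KKOP24} proved that the resulting cluster monomials are classes of simple modules $L$ which are \emph{real}, meaning that $L\otimes L$ is simple.

In their work on Mirkovi\'c--Vilonen cycles, Baumann, Kamnitzer and Knutson \cite{BKK} introduced a morphism $\overline{D}$ which computes equivariant multiplicities. For simply-laced $\g$, Casbi and Li \cite{CL23} recovered $\overline D$ from truncated $q$-characters. They used a specialization $\tdxi$ of the variables at rational functions of the roots, attached to a height function $\xi$. In \cite[Theorem 1.1]{CL24} they showed that
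\begin{equation}\label{eq:CL}
\tdxi(\chi_q(M))=0\qquad\text{for every non-trivial standard module $M$ in $\CZ$.}
\end{equation}
Their proof rests on a duality between Kirillov--Reshetikhin modules in types $A$ and $D$, and on a computer calculation in type $E$. They observed that $\tdxi\circ\chi_q$ is consequently constant on every module, and suggested that there should be a geometric interpretation. Motivated by \eqref{eq:CL}, Casbi \cite{Cas} has since realized certain truncated $q$-characters as Euler characteristics of complexes.

In this paper we remove the restriction on $\g$ and determine these constants. We work with \emph{mesh specializations} (Definition~\ref{def:mesh}), a class of homomorphisms which exists in all types and contains the maps $\tdxi$. Normalize the invariant form of $\g$ so that short roots have square length $2$. Let $r$ be the lacing number, $h^\vee$ the dual Coxeter number and $\rho$ the half-sum of the positive roots. Put
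\[
\kappa:=rh^\vee,\qquad \zeta:=e^{\pi\sqrt{-1}/\kappa},\qquad
\dim_\zeta M:=\sum_\mu \dim (M_\mu)\,\zeta^{(2\rho,\mu)},
\]
where the $M_\mu$ are the ordinary weight spaces of $M$. Thus $\dim_\zeta M$ is the value of the character of $M$ at the element studied by Kostant in \cite{Kos}, which in simply-laced types is conjugate to a lift of a Coxeter element. Finally, let $\eps(M)\in\ZZ$ be the coefficient of the trivial module in the expansion of $[M]$ in the basis of standard modules.

\begin{theorem}\label{thm:A}
Let $\g$ be of any type and let $D$ be a mesh specialization. For every module $M$ in $\CZ$,
\[
D(\chi_q(M))=\eps(M)\qquad\text{and}\qquad \eps(M)=\dim_\zeta M .
\]
In particular $D(\chi_q(M))=0$ for every non-trivial standard module $M$.
\end{theorem}

Kostant \cite{Kos} proved that $\dim_\zeta V\in\{0,1,-1\}$ for every simple $\g$-module $V$. This fails for simple $U_q(\widehat\g)$-modules: the values are unbounded already in type $A_3$ (Section~\ref{sec:examples}). Our second result restores it for real modules.

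\begin{theorem}\label{thm:B}
Let $\g$ be of any type and let $L$ be a real simple module in $\CZ$. Then
\[
\eps(L)=\dim_\zeta L\in\{0,1,-1\}.
\]
\end{theorem}

We do not assume that $[L]$ is a cluster monomial. Theorem~\ref{thm:B} is therefore a test for non-reality which only requires the ordinary character.

Our third result concerns all simple modules $L(m)$, in the setting of \cite{CL24}. It is easy to see that $\eps(L(m))=0$ unless $m$ is a Laurent monomial in the root monomials $A_{i,p}$.

\begin{theorem}\label{thm:C}
Let $\g$ be simply-laced, and let $m=\prod Y_{i,p}^{u_{i,p}}=\prod A_{i,p}^{v_{i,p}}$ be a dominant monomial. Put $\nu(m):=\sum_{i,p}u_{i,p}v_{i,p+1}$. Then
\[
(-1)^{\nu(m)}\,\tdxi(\chi_q(L(m)))\ \ge\ 0 .
\]
More precisely, this integer is the multiplicity of the intersection complex attached to $m$ in a perverse sheaf on a variety of modules over a repetitive algebra.
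\end{theorem}

The perverse sheaf is constructed in Section~\ref{sec:signs}. We do not prove a sign rule outside simply-laced types.

The proof of Theorem~\ref{thm:A} is short: a solution of the mesh relations gives a specialization of the screening operators of \cite{FR}. For Theorem~\ref{thm:B}, we attach to $L$ an action of $\Gm$ which fixes the point $\eps$, and we study its effect on the $K_2$-class of Fock and Goncharov \cite{FG}. We also use the description of $g$-vectors by heads of tensor products, an idea of Kashiwara and Kim \cite{KK}. Theorem~\ref{thm:C} combines results of Nakajima \cite{Nak01,Nak04} and Leclerc--Plamondon \cite{LP} with a deformation of the constant sheaf, of the kind used by Beilinson and Bernstein \cite{BB}.

The values of $\dim_\zeta$ on Kirillov--Reshetikhin modules are needed along the way (Corollary~\ref{cor:KR}), and we claim no novelty for them. They are the level zero instance of a conjecture of Kuniba, Nakanishi and Suzuki \cite{KNS}, studied in \cite{Gle,Lee}. In simply-laced types they are also visible from the description of these modules by generalized minors, due to Francone and Leclerc \cite{FL}.

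Section~\ref{sec:reminders} contains reminders and the definition of mesh specializations. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:vanishing}, \ref{sec:real} and \ref{sec:signs} respectively.

\section{Reminders on $q$-characters and the map \texorpdfstring{$\tdxi$}{D}}\label{sec:reminders}

\subsection{The Hernandez--Leclerc category}

Let $\alpha_i$ and $\varpi_i$, $i\in I$, be the simple roots and the fundamental weights. Set $d_i:=(\alpha_i,\alpha_i)/2$ and $c_{ij}:=(\alpha_i,\alpha_j)/d_i$, and write $i\sim j$ if $c_{ij}<0$. Choose integers $p_i$ such that $p_i-p_j\equiv\min(d_i,d_j)\bmod 2$ whenever $i\sim j$, and put
\[
\IZ:=\{(i,p)\mid i\in I,\ p\in p_i+2\ZZ\},\qquad \YZ:=\ZZ[Y_{i,p}^{\pm1}\mid (i,p)\in\IZ].
\]
We write $u_{i,p}(m)$ for the exponent of $Y_{i,p}$ in a monomial $m$. The root monomials
\[
A_{i,p+d_i}:=Y_{i,p}Y_{i,p+2d_i}\prod_{j\sim i}\ \prod_{l=0}^{-c_{ji}-1}Y_{j,\,p+d_i+c_{ji}+1+2l}^{-1},\qquad (i,p)\in\IZ,
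\]
are multiplicatively independent. The simple objects of $\CZ$ are the modules $L(m)$, where $m\in\YZ$ is a dominant monomial, and $\chi_q:K_0(\CZ)\to\YZ$ is an injective ring homomorphism. We use the following results of \cite{FR,FM}.

\begin{enumerate}
\item[(F1)] $K_0(\CZ)$ is the polynomial ring in the classes $x_{i,p}:=[L(Y_{i,p})]$. The standard module $M(m)$ has class $\prod x_{i,p}^{u_{i,p}(m)}$.
\item[(F2)] $m^{-1}\chi_q(L(m))$ is a polynomial in the $A_{j,s}^{-1}$.
\item[(F3)] For each $i\in I$, the image of $\chi_q$ lies in the subring of $\YZ$ generated by the $Y_{j,s}^{\pm1}$ with $j\neq i$ and the elements $Y_{i,p}(1+A_{i,p+d_i}^{-1})$.
\item[(F4)] $\chi_q(L(Y_{i,p}))$ involves only variables $Y_{j,s}$ with $p\le s\le p+\kappa$. Each of its monomials other than $Y_{i,p}$ is right-negative: the variables occurring in it with largest $s$ have negative exponents.
\end{enumerate}
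By (F1), $\eps$ is the ring homomorphism $K_0(\CZ)\to\ZZ$ sending every $x_{i,p}$ to $0$.

\subsection{Truncation and Kirillov--Reshetikhin modules}\label{sec:trunc}

Fix $p_0\in\ZZ$. The $x_{i,p}$ with $p\le p_0$ generate a subring which contains $[L(m)]$ whenever $m$ involves only such indices. On this subring, let $\tchi_q$ be obtained from $\chi_q$ by discarding the monomials which involve some $Y_{j,s}$ with $s>p_0$. By right-negativity, $\tchi_q$ is a ring homomorphism; see also \cite{HL10}.

The Kirillov--Reshetikhin modules are
\[
X_{i,p}^{(k)}:=L(Y_{i,p}Y_{i,p+2d_i}\cdots Y_{i,p+2(k-1)d_i}).
\]
Every non-highest monomial of $\chi_q(X_{i,p}^{(k)})$ involves some $Y_{j,s}$ with $s\ge p+2kd_i$ \cite[\S4]{Her}. Hence, for $p_0=p+2(k-1)d_i$, the truncated $q$-character of $X_{i,p}^{(k)}$ is its highest monomial.

\subsection{Mesh specializations}

Let $F$ be a field. For a function $\beta:\IZ\to F$ and a monomial $m$, put $\wt(m):=\sum u_{i,p}(m)\beta_{i,p}$.

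\begin{definition}\label{def:mesh}
A \emph{mesh function} is a nowhere vanishing function $\beta:\IZ\to F$ such that $\wt(A_{i,p+d_i})=0$ for all $(i,p)\in\IZ$. A \emph{mesh specialization} is a ring homomorphism $D:\YZ\to F$ such that, for some mesh function $\beta$,
\begin{equation}\label{eq:mesh}
D(A_{i,p+d_i})=\frac{\beta_{i,p+2d_i}}{\beta_{i,p}}\qquad\text{for all }(i,p)\in\IZ .
\end{equation}
\end{definition}

In simply-laced types the conditions on $\beta$ are the mesh relations
\[
\beta_{i,p}+\beta_{i,p+2}=\sum_{j\sim i}\beta_{j,p+1}.
\]
They are satisfied by the dimension vectors of the indecomposable objects in the derived category of a Dynkin quiver. For this $\beta$, the map $\tdxi$ satisfies \eqref{eq:mesh} by \cite[Corollary 3.6]{CL24}. We need no other property of $\tdxi$.

Given a mesh function, $\wt$ grades $\YZ$ by the additive group of $F$. By (F2), $[L(m)]$ is homogeneous of weight $\wt(m)$; this is a specialization of the block grading of Chari and Moura \cite{CM}. A homogeneous polynomial in the $x_{i,p}$ of non-zero weight has no constant term, so
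\begin{equation}\label{eq:wt}
\wt(m)\ne0\ \Longrightarrow\ \eps(L(m))=0 .
\end{equation}

\begin{lemma}\label{lem:principal}
There are real numbers $\gamma_i>0$ such that $\beta_{i,p}:=\gamma_i\zeta^p$ is a mesh function. The homomorphism $D_0:\YZ\to\CC$, $Y_{i,p}\mapsto\zeta^{(2\rho,\varpi_i)}$, is a mesh specialization, and $D_0(\chi_q(M))=\dim_\zeta M$.
\end{lemma}

\begin{proof}
With $\theta:=\pi/\kappa$, the conditions on $\gamma$ are
\[
2\cos(d_i\theta)\,\gamma_i=\sum_{j\sim i}\frac{\sin(-c_{ji}\theta)}{\sin\theta}\,\gamma_j .
\]
In simply-laced types $\kappa$ is the Coxeter number, and we take the Perron--Frobenius eigenvector of the Dynkin graph, whose eigenvalue is $2\cos\theta$. In the other types a solution is given below, where $u:=2\cos2\theta$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
 & (d_i) & \kappa & \text{solution}\\ \hline
B_n&(2,\dots,2,1)&4n-2&\gamma_i=\sin 2i\theta\ \ (i<n),\quad \gamma_n=\gamma_{n-1}/(2\cos\theta)\\
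C_n&(1,\dots,1,2)&2n+2&\gamma_i=\sin i\theta\\
F_4&(2,2,1,1)&18&\gamma=\bigl(1,\ u,\ (u^2-1)/(2\cos\theta),\ u^2-u-1\bigr)\\
G_2&(3,1)&12&\gamma=(2\cos\theta,\ 1)
\end{array}
\]
In each row, all equations but one hold identically in $\theta$. The remaining one reduces respectively to
\[
\sin2n\theta=\sin(2n-2)\theta,\quad \sin(n+2)\theta=\sin n\theta,\quad 2\cos6\theta=1,\quad 2\cos4\theta=1,
\]
and these hold for $\theta=\pi/\kappa$.

The monomial $A_{i,p+d_i}$ has ordinary weight $\alpha_i$. Hence $D_0(A_{i,p+d_i})=\zeta^{2d_i}$, which is \eqref{eq:mesh}. The last assertion holds because $Y_{i,p}\mapsto e^{\varpi_i}$ sends the $q$-character to the ordinary character.
\end{proof}

Every type also has a generic mesh specialization, analogous to $\tdxi$. Let $\Gamma$ be the group of monomials modulo the root monomials. Let $F$ be an algebraic closure of the fraction field of $\mathrm{Sym}(\Gamma\otimes\CC)$, and let $\beta_{i,p}$ be the class of $Y_{i,p}$. These classes are non-zero by Lemma~\ref{lem:principal}. Since the root monomials are independent and $F^\times$ is divisible, \eqref{eq:mesh} has a solution $D$.

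\section{Proof of the vanishing theorem}\label{sec:vanishing}

\subsection{Examples}\label{sec:examples}

In type $B_2$ we have
\[
\chi_q(L(Y_{2,0}))=Y_{2,0}\bigl(1+A_{2,1}^{-1}+A_{2,1}^{-1}A_{1,3}^{-1}+A_{2,1}^{-1}A_{1,3}^{-1}A_{2,5}^{-1}\bigr).
\]
Put $y_k:=\beta_{2,2k}$. The mesh relations give $\beta_{1,2k+1}=y_k+y_{k+1}$ and $y_3=-y_0$, and Theorem~\ref{thm:A} is the identity
\[
1+\frac{y_0}{y_1}+\frac{y_0(y_0+y_1)}{y_1(y_2-y_0)}-\frac{y_2(y_0+y_1)}{y_1(y_2-y_0)}=0 .
\]

In type $A_3$, let $m=Y_{2,0}Y_{1,3}Y_{3,3}Y_{2,6}$. This is the standard example of a non-real simple module, which goes back to Leclerc \cite{Lec}. A comparison of dominant monomials gives
\[
[X_{2,0}^{(2)}]\,[X_{2,4}^{(2)}]=[X_{2,0}^{(4)}]+[L(m)]+1 .
\]
Corollary~\ref{cor:KR} below then yields $\eps(L(m))=-2$, so Theorem~\ref{thm:B} detects that $L(m)$ is not real. Moreover
\[
m=A_{2,1}A_{1,2}A_{3,2}A_{2,3}A_{1,4}A_{3,4}A_{2,5},\qquad \nu(m)=3,
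\]
in agreement with Theorem~\ref{thm:C}. A tensor product of $k$ sufficiently distant spectral shifts of $L(m)$ is simple, and $\eps$ takes the value $(-2)^k$ on it.

\subsection{Proof of Theorem~\ref{thm:A}}

Let $D$ be a mesh specialization with mesh function $\beta$. For $i\in I$, define an additive map $\partial_i:\YZ\to F$ on monomials by
\[
\partial_i(m):=\Bigl(\sum_p u_{i,p}(m)\beta_{i,p}\Bigr)D(m).
\]
It satisfies $\partial_i(fg)=\partial_i(f)D(g)+D(f)\partial_i(g)$, and it kills $Y_{j,s}^{\pm1}$ for $j\ne i$. The monomial $Y_{i,p}A_{i,p+d_i}^{-1}$ is the product of $Y_{i,p+2d_i}^{-1}$ and of variables $Y_{j,s}$ with $j\neq i$. Hence, by \eqref{eq:mesh},
\[
\partial_i\bigl(Y_{i,p}(1+A_{i,p+d_i}^{-1})\bigr)
=D(Y_{i,p})\bigl(\beta_{i,p}-\beta_{i,p+2d_i}D(A_{i,p+d_i}^{-1})\bigr)=0 .
\]
By (F3), $\partial_i$ kills every $q$-character. On the other hand, $\sum_i\partial_i(m)=\wt(m)D(m)$ for every monomial $m$. All monomials of $\chi_q(L(Y_{j,s}))$ have weight $\beta_{j,s}$, so
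\[
\beta_{j,s}\,D\bigl(\chi_q(L(Y_{j,s}))\bigr)=\sum_{i\in I}\partial_i\bigl(\chi_q(L(Y_{j,s}))\bigr)=0 .
\]
Since $\beta_{j,s}\neq0$, the ring homomorphism $D\circ\chi_q$ kills every $x_{j,s}$. By (F1) it is therefore $\eps$, followed by $\ZZ\to F$. Taking $D=D_0$ gives $\eps(M)=\dim_\zeta M$. \qed

\medskip
From now on, $\wt$ refers to the mesh function of Lemma~\ref{lem:principal}.

\subsection{Kirillov--Reshetikhin modules}

\begin{corollary}\label{cor:KR}
If $\kappa$ divides $kd_i$, then $\eps(X_{i,p}^{(k)})=\zeta^{k(2\rho,\varpi_i)}\in\{1,-1\}$. Otherwise $\eps(X_{i,p}^{(k)})=0$.
\end{corollary}

\begin{proof}
The weight of $X:=X_{i,p}^{(k)}$ is $\gamma_i\zeta^p\sum_{l=0}^{k-1}\zeta^{2ld_i}$. It vanishes exactly when $\kappa$ divides $kd_i$. In view of \eqref{eq:wt}, we may assume that it vanishes.

Put $p_0:=p+2(k-1)d_i$. Then $[X]-\eps(X)$ is a linear combination of non-constant monomials of weight zero in the $x_{j,s}$ with $s\le p_0$. The numbers $\gamma_j\zeta^s$ with $p_0-\kappa<s\le p_0$ lie in an open half-plane bounded by a line through $0$. Each of these monomials therefore has a factor $x_{j,s}$ with $s\le p_0-\kappa$.

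For such a factor, $\tchi_q(x_{j,s})=\chi_q(x_{j,s})$ by (F4), and this is killed by $D_0$. By Section~\ref{sec:trunc} we get
\[
\eps(X)=D_0(\tchi_q(X))=\zeta^{k(2\rho,\varpi_i)}.
\]
This number is both an integer and a root of unity.
\end{proof}

\section{Real simple modules}\label{sec:real}

\subsection{Reminders on monoidal categorification}

Kashiwara, Kim, Oh and Park attach an integer $\Lambda(M,N)$ to each pair of simple modules, such that
\[
\dd(M,N):=\tfrac12\bigl(\Lambda(M,N)+\Lambda(N,M)\bigr)\in\ZZ_{\ge0}.
\]
Let $L,M,N$ be simple modules with $L$ real. Then $L\otimes M$ has a simple head $L\nabla M$, and the following hold \cite[\S\S3--4]{KKOP20}.

\begin{enumerate}
\item[(R1)] $\dd(L,M)=0$ if and only if $L\otimes M$ is simple. We then say that $L$ and $M$ \emph{commute}.
\item[(R2)] Every composition factor $S$ of $M\otimes N$ satisfies
\[
\Lambda(L,S)\le\Lambda(L,M)+\Lambda(L,N),\qquad \Lambda(S,L)\le\Lambda(M,L)+\Lambda(N,L).
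\]
\item[(R3)] $[L][M]=[L\nabla M]+\sum_l[S_l]$, where the $S_l$ are simple and
\[
\Lambda(L,S_l)<\Lambda(L,L\nabla M)=\Lambda(L,M).
\]
If $\dd(L,M)>0$, every composition factor $S$ of $L\otimes M$ satisfies $\dd(L,S)<\dd(L,M)$.
\item[(R4)] If $L$ commutes with $N$ and $S$ is a simple quotient of $M\otimes N$, then $\Lambda(S,L)=\Lambda(M,L)+\Lambda(N,L)$.
\end{enumerate}

\begin{proposition}[\cite{KKOP20,KKOP24}]\label{prop:seed}
Every simple module of $\CZ$ belongs to a monoidal subcategory $\mathcal C'$, closed under subquotients, with the following properties.
\begin{enumerate}
\item[(S1)] $K_0(\mathcal C')$ is the polynomial ring in finitely many of the $x_{i,p}$. It is a cluster algebra, with frozen variables not inverted. Its initial cluster consists of the classes $z_j=[Z_j]$ of pairwise commuting real simple modules, indexed by $J=J_{\rm ex}\sqcup J_{\rm fr}$. The exchange matrix $(b_{jk})_{j\in J,\,k\in J_{\rm ex}}$ is that of a connected quiver.
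\item[(S2)] $\sum_{j\in J}\Lambda(Z_i,Z_j)\,b_{jk}=-2\delta_{ik}$ for all $i\in J$ and $k\in J_{\rm ex}$.
\item[(S3)] For $j\in J_{\rm fr}$, the module $Z_j$ commutes with every simple module of $\mathcal C'$, and it is of the form $X_{i,p}^{(k)}$ with $kd_i$ divisible by $\kappa$.
\end{enumerate}
\end{proposition}

This is \cite[Main Theorem 3]{KKOP24} for a suitable interval. Indeed, $\IZ$ is enumerated there by an admissible sequence, which is periodic up to a shift of the spectral parameter by $2\kappa$. We take an interval consisting of $N$ full periods, with $N$ large. The frozen modules are the maximal Kirillov--Reshetikhin modules in this interval, so they satisfy $kd_i=N\kappa$. They commute with the fundamental modules of $\mathcal C'$, which are cluster variables, and hence with all simple modules of $\mathcal C'$ by (R1) and (R2). Property (S2) holds for every $\Lambda$-admissible seed \cite[\S6]{KKOP20}.

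For $\mathbf a\in\ZZ_{\ge0}^J$, the monomial $z^{\mathbf a}$ is the class of a real simple module $Z^{\mathbf a}$. Moreover, cluster variables are irreducible \cite[Theorem 1.3]{GLS}. Thus the $z_j$ are pairwise non-associate primes of $\CC\otimes K_0(\mathcal C')$.

\subsection{The torus action attached to a real module}

Fix a real simple module $L$ with $\eps(L)\ne0$, and a category $\mathcal C'$ containing it. Put
\[
\mathcal A:=\bigl(\CC\otimes K_0(\mathcal C')\bigr)\bigl[\,[L]^{-1},\ z_j^{-1}\ (j\in J_{\rm fr})\,\bigr],\qquad \X:=\operatorname{Spec}\mathcal A .
\]
Then $\X$ is an open subset of an affine space. By (S3) and Corollary~\ref{cor:KR},
\begin{equation}\label{eq:frozen}
\eps(z_j)=\pm1\qquad (j\in J_{\rm fr}).
\end{equation}
Hence $\X$ contains the origin $o$, and evaluation at $o$ extends $\eps$.

For a non-zero element $f$ of a $\ZZ$-graded domain, we write $\bar f$ for its homogeneous component of highest degree, and $\deg f$ for this degree.

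\begin{lemma}\label{lem:grading}
There is a $\ZZ$-grading of $\mathcal A$ with the following properties.
\begin{enumerate}
\item[(i)] For every simple $M$ in $\mathcal C'$ we have $\deg[M]=\Lambda(L,M)$. If $M$ commutes with $L$, then $[M]$ is homogeneous.
\item[(ii)] The corresponding action of $\Gm$ on $\X$ fixes $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A_L$ be the span of the classes of the simple modules $S$ of $\mathcal C'$ which commute with $L$, and give $[S]$ the degree $\Lambda(L,S)$. Let $M,N$ be two such modules and let $S$ be a composition factor of $M\otimes N$. Adding the inequalities (R2) gives $0\le2\dd(L,S)\le0$. So $S$ commutes with $L$, and both inequalities are equalities. Hence $\mathcal A_L$ is a graded ring. It contains $[L]$, in degree $0$, and the frozen variables, which are homogeneous.

We now argue by induction on $\dd(L,M)$, using (R3). For every simple $M$ and large $k$, the product $[L]^k[M]$ is a sum of classes of simple modules commuting with $L$. Thus $\mathcal A$ is a localization of $\mathcal A_L$ at homogeneous elements, and it inherits the grading. The same induction proves (i), because in (R3) the term $[L\nabla M]$ has strictly larger degree than all the others.

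For (ii), note that $\wt(L)=0$ by \eqref{eq:wt}. Write $[L]^kx_{i,p}=\sum_l[S_l]$, where the $S_l$ are simple and commute with $L$. Each $S_l$ has weight $\gamma_i\zeta^p\neq0$, so $\eps(S_l)=0$. Therefore every homogeneous component of every coordinate $x_{i,p}$ vanishes at $o$.
\end{proof}

Put $n_j:=\deg z_j=\Lambda(L,Z_j)$.

\begin{lemma}\label{lem:g}
There is $g\in\ZZ^J$ such that
\[
[L]=\prod_{j\in J}\bar z_j^{\,g_j}\qquad\text{and}\qquad \sum_{j\in J}n_jb_{jk}=-2g_k\quad(k\in J_{\rm ex}).
\]
\end{lemma}

\begin{proof}
By the Laurent phenomenon, $[L]z^{\mathbf a}$ is a polynomial in the $z_j$ for some $\mathbf a\in\ZZ_{\ge0}^J$. Since the monomials in the $z_j$ are classes of simple modules, every composition factor of $L\otimes Z^{\mathbf a}$ has the form $Z^{\mathbf c}$. Write $L\nabla Z^{\mathbf a}=Z^{\mathbf b}$ and put $g:=\mathbf b-\mathbf a$.

By (R3) and Lemma~\ref{lem:grading}(i), $[L]z^{\mathbf a}-z^{\mathbf b}$ has smaller degree than $z^{\mathbf b}$, or is zero. Taking highest components gives $[L]\bar z^{\mathbf a}=\bar z^{\mathbf b}$, which is the first identity.

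By (R4), we have $\Lambda(Z^{\mathbf b},Z_j)=n_j+\Lambda(Z^{\mathbf a},Z_j)$, and $\Lambda(Z^{\mathbf c},Z_j)$ is additive in $\mathbf c$. Hence $n_j=\sum_ig_i\Lambda(Z_i,Z_j)$. The second identity now follows from (S2).
\end{proof}

\subsection{Tame symbols at a fixed point}

We write Milnor's group $K_2(E)$ of a field $E$ multiplicatively. The tame symbol at a discrete valuation $v$ sends $\{f,g\}$ to the residue of
\[
(-1)^{v(f)v(g)}f^{v(g)}g^{-v(f)}.
\]
An element is \emph{unramified} at $v$ if its tame symbol is $1$. We use three standard facts.

\begin{enumerate}
\item[(K1)] An element of $K_2(E(t))$ which is unramified at all places over $E$, except possibly at one rational place, comes from $K_2(E)$ \cite[Theorem 2.3]{Mil}.
\item[(K2)] If $y$ is a uniformizer for $v$, there is a homomorphism from $K_2(E)$ to $K_2$ of the residue field which sends $\{y^af,y^bg\}$, for units $f$ and $g$, to the symbol of the residues of $f$ and $g$ \cite[\S2]{Mil}.
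\item[(K3)] Let $E$ be the function field of a smooth complex variety, and let $o$ be a point of it. An element of $K_2(E)$ which is unramified along all prime divisors through $o$ is a product of symbols of units at $o$. This is part of the Gersten resolution \cite{Ker}.
\end{enumerate}

\begin{lemma}\label{lem:K2}
Let $\sigma:\Gm\times\X\to\X$ be an action on a smooth irreducible complex variety with function field $E$, and let $o$ be a fixed point. Let $\Omega\in K_2(E)$ be unramified along all prime divisors of $\X$. Let $\Theta\in E^\times$ be the tame symbol of $\sigma^*\Omega\in K_2(E(t))$ at $t=\infty$. If $\Theta$ is a unit at $o$, then $\Theta(o)=1$.
\end{lemma}

\begin{proof}
The map $\sigma$ is an automorphism of $\Gm\times\X$ followed by the projection. So $\sigma^*\Omega$ is unramified along all prime divisors of $\Gm\times\X$, and in particular at all places of $E(t)$ over $E$ other than $0$ and $\infty$. The symbol $\{t,\Theta\}$ is also unramified at these places, and its tame symbol at $\infty$ is $\Theta$. By (K1),
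\begin{equation}\label{eq:K2}
\sigma^*\Omega=\{t,\Theta\}\cdot\Omega'\qquad\text{with }\Omega'\in K_2(E).
\end{equation}

Choose local coordinates at $o$ and apply (K2) to them one after the other. This gives a homomorphism $s:K_2(E(t))\to K_2(\CC(t))$ which maps $K_2(E)$ into $K_2(\CC)$. On symbols of functions which are units at the generic point of $\Gm\times\{o\}$, it is given by restriction to $\Gm\times\{o\}$.

By (K3), $\Omega$ is a product of symbols of units at $o$. If $f$ is such a unit, then $\sigma^*f$ restricts to the constant $f(o)$, because $o$ is fixed. Hence $s(\sigma^*\Omega)\in K_2(\CC)$. Applying $s$ to \eqref{eq:K2}, we find that $\{t,\Theta(o)\}$ comes from $K_2(\CC)$. Its tame symbol at $\infty$, which is $\Theta(o)$, is therefore $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

We may assume $\eps(L)\neq0$, and we keep the above notation. Extend $(b_{jk})$ to a skew-symmetric $J\times J$ matrix which vanishes on $J_{\rm fr}\times J_{\rm fr}$. Choose a total order on $J$ and put
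\[
\Omega:=\prod_{j<k}\{z_j,z_k\}^{2b_{jk}}\in K_2(\CC(\X)).
\]
On $\X$, this element can only ramify along the prime divisors $z_k=0$ with $k\in J_{\rm ex}$. Its tame symbol there is $\bigl(\prod_jz_j^{b_{jk}}\bigr)^2$. The exchange relation
\[
z_kz_k'=\prod_{b_{jk}>0}z_j^{b_{jk}}+\prod_{b_{jk}<0}z_j^{-b_{jk}}
\]
shows that $\prod_jz_j^{b_{jk}}=-1$ on this divisor. Thus $\Omega$ is unramified on $\X$.

Let $\sigma$ be the action of Lemma~\ref{lem:grading}. The leading term of $\sigma^*z_j$ at $t=\infty$ is $\bar z_jt^{n_j}$. The tame symbol of $\sigma^*\Omega$ at $\infty$ is therefore
\[
\Theta=\prod_{j<k}\bigl(\bar z_j^{\,-n_k}\bar z_k^{\,n_j}\bigr)^{2b_{jk}}=\prod_{k\in J}\bar z_k^{\;2\sum_jn_jb_{jk}} .
\]
For $k\in J_{\rm ex}$ the exponent is $-4g_k$, by Lemma~\ref{lem:g}. For $k\in J_{\rm fr}$ we have $\bar z_k=z_k$. Using Lemma~\ref{lem:g} again, we get
\[
\Theta=[L]^{-4}\prod_{k\in J_{\rm fr}}z_k^{e_k}
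\]
for some integers $e_k$. This is a unit on $\X$, so $\Theta(o)=1$ by Lemma~\ref{lem:K2}. By \eqref{eq:frozen} we obtain $\eps(L)^4=\pm1$. Since $\eps(L)$ is an integer, it equals $\pm1$. \qed

\section{Signs and perverse sheaves}\label{sec:signs}

In this section $\g$ is simply-laced. Intersection complexes are normalized to be perverse. We write $[\mathcal F]$ for the class of a complex in the Grothendieck group of algebraically constructible complexes. The classes of the simple perverse sheaves form a basis of this group.

\subsection{Reminders on repetitive algebras}

Let $H$ be the path algebra of a Dynkin quiver of the type of $\g$, and let $\widehat H$ be its repetitive algebra. By Happel's theorem \cite{Hap}, the stable category of $\widehat H$ is triangle equivalent to the bounded derived category of $H$.

Fix a dimension vector for $\widehat H$. Let $\X$ be the corresponding variety of modules, with the base change action of a product $G$ of general linear groups. There are finitely many orbits, and stabilizers are connected. We use the following results.

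\begin{enumerate}
\item[(G1)] $\X$ is isomorphic to a graded quiver variety $\mathfrak M_0^\bullet(W)$, and the orbits are Nakajima's strata $\mathfrak M_0^{\bullet\,\rm reg}(V,W)$. The orbit $O$ of a module $N$ is thus labelled by a dominant monomial
\[
m_O=\prod Y_{i,p}^{\dim W_{i,p}}\prod A_{i,p}^{-\dim V_{i,p}} .
\]
As the dimension vector varies, this induces a bijection between isomorphism classes in the stable category and dominant monomials. In particular, $m_O=1$ if and only if $N$ is projective \cite[\S3 and Proposition 4.2]{LP}.

\item[(G2)] Let $x$ be a point of an orbit $O'$. Then
\[
[M(m_{O'})]=\sum_O\sum_k\dim\mathcal H^k(\IC(O))_x\cdot[L(m_O)],
\]
and $\mathcal H^k(\IC(O))_x=0$ unless $k\equiv\dim O \bmod 2$. See \cite[\S8]{Nak04} and \cite[Theorem 4.3]{LP}. The parity statement comes from the vanishing of the odd cohomology of the fibres of Nakajima's resolutions \cite[\S7]{Nak01}.

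\item[(G3)] Put $\langle v,v'\rangle:=\sum_{i,p}v_{i,p}\bigl(v'_{i,p}+v'_{i,p+2}-\sum_{j\sim i}v'_{j,p+1}\bigr)$. If $V$ and $W$ have graded dimensions $v$ and $w$, a non-empty stratum $\mathfrak M_0^{\bullet\,\rm reg}(V,W)$ has dimension
\[
\sum_{i,p}v_{i,p}(w_{i,p-1}+w_{i,p+1})-\langle v,v\rangle ;
\]
see \cite[\S4]{Nak04}.
\end{enumerate}

\subsection{Deforming the constant sheaf}

If an open embedding $j$ is not affine, then $j_!$ need not preserve perversity. The following lemma gives a substitute at the level of classes.

\begin{lemma}\label{lem:perv}
Let an algebraic group $G$ act on a complex variety $\X$. Let $j:U\hookrightarrow\X$ be a smooth $G$-stable open subset of pure dimension $n$. Let $\chi$ be a character of $G$, and let $f:U\to\CC^\times$ be a morphism with $f(gy)=\chi(g)f(y)$. Assume that every point of $\X\setminus U$ is fixed by a cocharacter $\lambda$ of $G$ such that $\chi\circ\lambda$ is non-trivial. Then
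\[
[\,j_!\CC_U[n]\,]=[\mathcal P]
\]
for a perverse sheaf $\mathcal P$ on $\X$.
\end{lemma}

\begin{proof}
Put $R:=\CC[[\hbar]]$ and $K:=\CC((\hbar))$. Let $\mathcal K$ be the local system of free $R$-modules of rank one on $\CC^\times$ with monodromy $1+\hbar$, and let $\mathcal L:=f^*\mathcal K$. A subscript $K$ denotes extension of scalars.

We first show that $j_!\mathcal L_K\to j_*\mathcal L_K$ is an isomorphism, where $j_*$ is the derived direct image. Let $x\in\X\setminus U$ be fixed by $\lambda$, with $\chi(\lambda(t))=t^e$ and $e\neq0$. Define $a:\CC^\times\times\X\to\X$ by $a(t,y)=\lambda(t)y$. Smooth base change and the semi-invariance of $f$ give
\[
a^*j_*\mathcal L_K\simeq\mathcal K_K^{\otimes e}\boxtimes j_*\mathcal L_K .
\]
Restrict both sides to $\CC^\times\times\{x\}$. The cohomology sheaves of the left side are constant, while those of the right side have monodromy $(1+\hbar)^e\neq1$. Hence $(j_*\mathcal L_K)_x=0$, as required.

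For the perverse $t$-structure, $j_!$ is right exact and $j_*$ is left exact \cite{BBD}. It follows that $j_!\mathcal L_K[n]$ is perverse.

Now consider the objects $\mathcal H^k:={}^pH^k(j_!\mathcal L[n])$. They lie in the noetherian abelian category of perverse sheaves with coefficients in $R$; see \cite[\S3.3]{BBD} and \cite{Jut}. Extension of scalars to $K$ is exact, so $\mathcal H^k_K=0$ for $k\neq0$. Let $\mathcal H$ be the quotient of $\mathcal H^0$ by its largest subobject killed by a power of $\hbar$, and set
\[
\mathcal P:=\mathcal H\otimes^{\mathbb L}_R\CC .
\]
This is the cone of the monomorphism $\hbar:\mathcal H\to\mathcal H$, so it is perverse.

Finally, let $\mathcal T$ be any constructible complex with $\mathcal T_K=0$. Its ordinary cohomology sheaves have finite filtrations by sheaves $\mathcal G$ killed by $\hbar$. For such a sheaf, $\mathcal G\otimes_R^{\mathbb L}\CC$ has cohomology $\mathcal G$ in degrees $0$ and $-1$, and no other cohomology. Hence $[\mathcal T\otimes^{\mathbb L}_R\CC]=0$. Apply this to the $\mathcal H^k$ with $k\ne0$ and to the kernel of $\mathcal H^0\to\mathcal H$. We get
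\[
[\,j_!\CC_U[n]\,]=[\,j_!\mathcal L[n]\otimes_R^{\mathbb L}\CC\,]=[\mathcal P]. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

By Theorem~\ref{thm:A}, we have to compute $\eps(L(m))$. Using (G1), choose $\X$ and an orbit $O_0$ with $m_{O_0}=m$. Distinct orbits in $\X$ have distinct labels, so the set $U$ of projective modules in $\X$ is empty or is a single orbit. It is open, since projective modules have no self-extensions. Let $j$ be its inclusion.

\smallskip\noindent\emph{Step 1: the class of $j_!\CC_U$.}
Consider the class
\[
\sum_O(-1)^{\dim O}\eps(L(m_O))\,[\IC(O)].
\]
By (G2), its Euler characteristic at a point of $O'$ is $\eps(M(m_{O'}))$. This is $1$ if $O'=U$ and $0$ otherwise. Since stabilizers are connected, the cohomology sheaves of the $\IC(O)$ are constant on orbits. The class is therefore determined by these Euler characteristics, and we obtain
\begin{equation}\label{eq:class}
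[\,j_!\CC_U\,]=\sum_O(-1)^{\dim O}\eps(L(m_O))\,[\IC(O)] .
\end{equation}
If $U$ is empty, then $\eps(L(m))=0$ and the theorem holds with the zero perverse sheaf. From now on assume $U\neq\emptyset$.

\smallskip\noindent\emph{Step 2: a semi-invariant.}
For an $\widehat H$-module $N$, consider its image in the derived category of $H$, and let $\phi(N)\in\ZZ$ be the height of the dimension vector of this image. Short exact sequences give triangles, so $\phi$ is additive. It vanishes on projective modules. On an indecomposable non-projective module it is the height of a root, and hence is non-zero.

Define a character of $G$ by
\[
\chi(g):=\prod_a\det(g_a)^{\phi(S_a)},
\]
where $a$ runs over the vertices of $\widehat H$ and $S_a$ is the simple module at $a$. Let $N=\bigoplus_lN_l^{\oplus k_l}$, with the $N_l$ indecomposable and pairwise non-isomorphic. The stabilizer of $N$ is the semidirect product of a unipotent group and $\prod_lGL_{k_l}$, and $\chi$ restricts to $\prod_l\det^{\phi(N_l)}$ on the latter.

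In particular, $\chi$ is trivial on the stabilizer of a point $P\in U$. So $f(gP):=\chi(g)$ defines a morphism $f:U\to\CC^\times$. A module $N\notin U$ has an indecomposable non-projective summand $N_l$. The cocharacter $\lambda$ which scales one copy of this summand fixes $N$, and $\chi(\lambda(t))=t^{\phi(N_l)}$ is non-trivial.

Thus Lemma~\ref{lem:perv} applies. Comparing the resulting perverse sheaf $\mathcal P$ with \eqref{eq:class}, we find
\[
(-1)^{\dim U-\dim O_0}\,\eps(L(m))=[\mathcal P:\IC(O_0)]\ \ge\ 0 .
\]

\smallskip\noindent\emph{Step 3: the sign.}
Let $v^0$ and $v^1$ be the graded dimensions of the spaces $V$ attached to $O_0$ and $U$. Since $m_U=1$, we have
\[
w_{i,p}=v^1_{i,p-1}+v^1_{i,p+1}-\sum_{j\sim i}v^1_{j,p},\qquad v=v^1-v^0,
\]
where $m=\prod A_{i,p}^{v_{i,p}}$. Then (G3) gives
\[
\dim U=\langle v^1,v^1\rangle,\qquad \dim O_0=\langle v^0,v^1\rangle+\langle v^1,v^0\rangle-\langle v^0,v^0\rangle .
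\]
Hence $\dim U-\dim O_0=\langle v,v\rangle$. Finally, $u_{i,p}=v_{i,p-1}+v_{i,p+1}-\sum_{j\sim i}v_{j,p}$, and so
\[
\langle v,v\rangle=\sum_{i,p}u_{i,p}v_{i,p+1}=\nu(m).
\]
This completes the proof. \qed

\end{document}
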